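# Sharp quasiphase transitions in the single-file chain of water molecules: Exact scaling laws for the dipolar lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Druchok *et al.* [J. Chem. Phys. **158**, 104304 (2023)] proposed a three-state lattice model for water in a (6,5) carbon nanotube. By enumerating chains of up to 16 molecules they found three regimes separated by gradual crossovers. We determine both crossovers exactly for long and infinite chains, in the limit where the ratio $R$ of the rotational to the dipolar energy scale is small. We keep the published geometry and the untruncated dipole-dipole interaction. The axial polarization converges to a staircase with levels $\cos31^\circ$, $1$, and $0$. We derive the two transition temperatures, the widths, which vanish as $R^{0.27}$ and $R^{0.68}$ up to logarithms, and the full profiles of both steps. The upper step has the two-level form known for short-range chains. The lower step is asymmetric because hydrogen-bonded clusters rotate as rigid bodies. Both transitions survive when the dipoles may reverse.

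*Keywords:* single-file water, quasiphase transition, long-range interactions, scaling function

## I. INTRODUCTION

Water molecules in a sufficiently narrow carbon nanotube cannot pass each other, and their dipoles become strongly correlated. X. Ma *et al.* [1] observed a step near 150 K in the photoluminescence shift of water-filled (6,5) nanotubes. Using molecular dynamics, they identified three arrangements: a hydrogen-bonded chain with tilted dipoles, a chain with dipoles along the axis, and a disordered chain.

M. Druchok *et al.* [2] explained this sequence by a lattice model in which dipolar energy competes with rotational entropy. They enumerated chains of $N\le16$ sites. Their estimates of the two transition temperatures drift from 28 to 78 K and from 104 to 185 K as $N$ grows from 4 to 16. The model was later applied to ammonia for $N\le12$ [3], and Monte Carlo simulations of 40 water molecules showed the three regimes and two heat-capacity peaks [4]. These works find that the estimated temperatures depend on the quantity examined. Other models of single-file water address orientational defects [5] or the quantum ground state [6].

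Narrow crossovers in one dimension, called pseudotransitions, are well understood for short-range interactions [7–10], including those of a water-like lattice gas [11]. There, two eigenvalues of a finite transfer matrix nearly cross, and the flanks of the specific-heat peak have the quasicritical exponents $\alpha=\alpha'=3$ [8]. That theory does not cover the model of Ref. [2]. Its interaction has infinite range, the distance between two molecules depends on all the states between them, and a cluster has a rotational weight that depends on its whole length.

Here we prove that both crossovers of this model turn into jumps as $R=T_{\rm rot}/T_{\rm dip}\to0$, and we calculate their positions, widths, and shapes. The method builds on the generating functions of helix-coil and necklace models [12], the dilute-wall picture of rounded first-order transitions [13], and the grouping of nearby walls in long-range chains [14]. The main work is to control the dipolar interaction to an accuracy finer than the transition width.

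Section II recalls the model and establishes three estimates. Section III states and proves the results. Section IV summarizes them and discusses their limits. The numerical constants are collected in the Supplementary Material.

## II. LATTICE MODEL AND ITS DOMAIN WALLS

### A. Formulation of the model

*States and interactions.* We use the model and geometry of Ref. [2]. Site $j$ is in a state $\xi_j\in\{1,2,3\}$. With $c=\cos31^\circ$ and $s=\sin31^\circ$, the states are:

| State | Axial moment $m=\mu_\parallel/\mu$ | $\lvert\mu_\perp\rvert/\mu$ | Extension in units of $a_1$ |
|---|---|---|---|
| 1 (hydrogen-bonded) | $c$ | $s$ | $1$ |
| 2 (aligned) | $1$ | $0$ | $\ell=1.08$ |
| 3 (free) | $0$ | $1$ | $1.16$ |

A *domain* is a maximal run of equal states, and a *wall* is a bond between two domains. A domain of state 1 is a *cluster* and must contain at least two sites. We write $m_j$ and $\ell_j$ for the moment and extension at site $j$, and set $b=\ell^{-3}$ and $\lambda=(1+\ell)/2$.

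For $r=j-i>0$, the distance between two sites is
$$a_{ij}=\tfrac12\ell_i+\ell_{i+1}+\dots+\ell_{j-1}+\tfrac12\ell_j\ge r .$$
In units of $k_BT_{\rm dip}=\mu^2/(4\pi\epsilon_0a_1^3)$, the energy is $U=\sum_{i<j}u_{ij}$, where
$$
u_{ij}=-\frac{2m_im_j}{a_{ij}^3}+\frac{(-1)^rs^2}{r^3}\,\mathbf 1\{i,j\text{ in the same cluster}\}. \tag{1}
$$

*Rotations.* Let $\beta=T_{\rm dip}/T$ and $\tau=T/T_{\rm rot}=1/(\beta R)$. A cluster of $n$ sites contributes a factor $K_n$ to the partition function. A site in state 2 contributes $K_1$, and a site in state 3 contributes $K^{(3)}$. For $\tau\ge1$, Poisson summation gives
$$
\begin{aligned}
K_n&=\sum_{k\in\mathbb Z}e^{-k^2/(n\tau)}=\sqrt{\pi n\tau}\,[1+O(e^{-\pi^2n\tau})],\\
K^{(3)}&=\sum_{J\ge0}(2J+1)^2e^{-J(J+1)/\tau}=\sqrt{\pi\tau^3}\,e^{1/(4\tau)}[1+O(\tau e^{-\pi^2\tau})],
\end{aligned}\tag{2}
$$
and $\sqrt{\pi n\tau}\le K_n\le2\sqrt{\pi n\tau}$. The factor $\sqrt n$ is missing from the limiting form printed in Eq. (4) of Ref. [2]. It follows from the defining sum and is essential below.

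*Bulk and wall contributions.* Let $v_\nu(r)$ be the pair energy (1) in a chain entirely in state $\nu$. The binding energies per site, $e_\nu=-\sum_{r\ge1}v_\nu(r)$, are
$$
e_1=(2c^2+\tfrac34s^2)\zeta(3),\qquad e_2=2b\,\zeta(3),\qquad e_3=0 .
$$
We put $\Delta=e_1-e_2\approx0.097$. For an infinite configuration with finitely many walls, define the wall energy
$$
E(\xi)=\sum_{i<j}\tilde u_{ij},\qquad \tilde u_{ij}=u_{ij}-\tfrac12\left[v_{\xi_i}(r)+v_{\xi_j}(r)\right]. \tag{3}
$$
The term $\tilde u_{ij}$ depends only on $\xi_i,\dots,\xi_j$ and vanishes unless a wall lies between $i$ and $j$. All pair energies lie in $[-2/r^3,0]$, so $|\tilde u_{ij}|\le2/r^3$. Hence the pairs spanning a given bond contribute at most $2\zeta(2)$ in absolute value, and the sum converges absolutely.

If a finite chain is padded with state 3 on both sides, then $E=U+e_1N_1+e_2N_2$, where $N_\nu$ counts the sites of the chain in state $\nu$. The partition function is therefore exactly
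$$
Z_N=\sum_{\xi\ \rm allowed}\exp\Big[-\beta E(\xi)+\sum_\nu\varphi_\nu N_\nu\Big]\prod_{\rm clusters}K_n, \tag{4}
$$
with
$$
\varphi_1=\beta e_1,\qquad \varphi_2=\beta e_2+\ln K_1,\qquad \varphi_3=\ln K^{(3)} .
$$
The fractions $\rho_\nu=\langle N_\nu\rangle/N$ determine the dipole moments: $\mu_\parallel/\mu=c\rho_1+\rho_2$ and $|\mu_\perp|/\mu=s\rho_1+\rho_3$.

Three wall energies enter the results:
$$
\begin{aligned}
\sigma_{12}&=E(\dots1122\dots)=\Big(c^2+\frac{s^2}4+b\Big)\zeta(2)-\sum_{i,j\ge0}\frac{2c}{(\lambda+i+\ell j)^3}\approx0.114,\\
\sigma_{23}&=E(\dots2233\dots)=b\,\zeta(2)\approx1.306,\\
\sigma_{\rm d}&=E(\dots221122\dots)\approx0.221 .
\end{aligned}\tag{5}
$$
The last one belongs to a hydrogen-bonded dimer in the aligned chain.

### B. Three estimates

*Lower bound on the wall energy.* Let $n_w$ be the number of walls that border a cluster, and let $V$ be the set of sites in state 3. Every allowed configuration satisfies
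$$
E(\xi)\ge\frac\theta2\,n_w+b\sum_{i\in V,\ j\notin V}\frac{2m_j-1}{|i-j|^3}, \tag{6}
$$
where
$$
\theta=0.79s^2+2\Big(c^2+b-\frac{2c}{\lambda^3}\Big)-s^2(1-b)[\zeta(2)-1]\approx0.183 .
$$
All terms of the sum in Eq. (6) are positive, since $2c>1$. We prove the bound in three steps.

(i) Consider the transverse part of Eq. (3), which comes from the second term of Eq. (1). A cluster of $n$ sites contributes
$$s^2\sum_{r\ge1}(-1)^{r+1}\frac{\min(r,n)}{r^3},$$
and a semi-infinite cluster contributes half of the value for $n=\infty$. The series alternates with decreasing terms, and for every $n\ge2$ its first four terms add up to more than $0.79$. So the transverse part is at least $0.79s^2n_w/2$.

(ii) Consider the axial part when $V$ is empty. With $b_i=\ell_i^{-3}$, its terms are
$$
\tilde u^\parallel_{ij}=\frac{m_i^2b_i+m_j^2b_j}{r^3}-\frac{2m_im_j}{a_{ij}^3}.
$$
The terms with $r=1$ add up to $(c^2+b-2c/\lambda^3)n_w$.

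For $r\ge2$, introduce the weights $w_0=w_r=1/(2r)$ and $w_k=1/r$ for $0<k<r$. Then $a_{ij}=r\sum_kw_k\ell_{i+k}$, and convexity gives $a_{ij}^{-3}\le r^{-3}\sum_kw_kb_{i+k}$. Using also $2m_im_j\le m_i^2+m_j^2$ and $w_k=w_{r-k}$, we get
$$
r^3\tilde u^\parallel_{ij}\ge\sum_kw_k\left[m_i^2(b_i-b_{i+k})+m_j^2(b_j-b_{j-k})\right].
$$
Sum over $i$ at fixed $r$. Only finitely many terms are nonzero, so we may shift the index in the second term:
$$
r^3\sum_i\tilde u^\parallel_{i,i+r}\ge\sum_kw_k\sum_i(m_i^2-m_{i+k}^2)(b_i-b_{i+k}).
$$
For given $k$, at most $kn_w$ of the products are nonzero, and each equals $-s^2(1-b)$. Since $\sum_kkw_k=r/2$, the terms with $r\ge2$ add up to at least $-s^2(1-b)[\zeta(2)-1]n_w/2$. This proves Eq. (6) for empty $V$.

(iii) For general $\xi$, replace every 3 by 2 and call the result $\bar\xi$. The clusters are unchanged, and the new distances obey $\bar a_{ij}\le\min(a_{ij},\ell r)$. Compare the axial terms pair by pair:

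- If neither site is in $V$, then $\tilde u^\parallel_{ij}(\xi)\ge\tilde u^\parallel_{ij}(\bar\xi)$.
- If both are in $V$, then $\tilde u^\parallel_{ij}(\xi)=0\ge\tilde u^\parallel_{ij}(\bar\xi)$.
- If only one, say $i$, is in $V$, then $\tilde u^\parallel_{ij}(\xi)-\tilde u^\parallel_{ij}(\bar\xi)=2m_j/\bar a_{ij}^3-b/r^3\ge b(2m_j-1)/r^3$.

Adding these inequalities and applying (i) and (ii) to $\bar\xi$ proves Eq. (6). In particular, $2\sigma_{12}\ge\theta$ and $\sigma_{\rm d}\ge\theta$.

*Cutting at a domain.* Suppose that $\xi$ contains a domain of $n$ sites. Let $\xi^-$ and $\xi^+$ be obtained by extending this domain to $+\infty$ and to $-\infty$, respectively. Then
$$
|E(\xi)-E(\xi^-)-E(\xi^+)|\le6\sum_{r>n}\frac{r-n}{r^3}\le\frac6n . \tag{7}
$$
Indeed, a pair cancels in the difference unless its sites lie on opposite sides of the domain. There are $r-n$ such pairs at separation $r$, and each gives three terms bounded by $2/r^3$.

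*Finite chains.* Regard the $\varphi_\nu$ in Eq. (4) as free parameters. Assume that $\beta,\tau\ge1$ and that $\ln\tau$ and the $\varphi_\nu$ are $O(\beta)$. Then $f=\lim_{N\to\infty}N^{-1}\ln Z_N$ exists, and uniformly in $N$
$$
\ln Z_N=Nf+O(\beta). \tag{8}
$$
To prove this, note that joining two chains, cutting a chain, altering one site, or changing the padding changes the total wall energy by $O(1)$. Joining two chains through a site in state 2 is injective, so
$$\ln Z_{N+M+1}\ge\ln Z_N+\ln Z_M-O(\beta).$$

Conversely, cut a chain in two and turn any isolated 1 at the cut into a 2. This map is at most four-to-one. If a cluster of $n\ge4$ sites is cut, its longer piece has $n'\ge n/2$ sites, and $K_n\le2\sqrt2K_{n'}$. For $n\le3$ we have $K_n=e^{O(\beta)}$. All rotor factors are at least 1, so
$$\ln Z_{N+M}\le\ln Z_N+\ln Z_M+O(\beta).$$
Fekete's lemma applied to the two inequalities gives Eq. (8).

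## III. QUASIPHASE TRANSITIONS FOR SMALL $R$

### A. Temperatures, widths, and profiles

*Transition temperatures.* Let $W$ be the Lambert function, and define
$$
T_1=\frac{2\Delta\,T_{\rm dip}}{W(2\pi\Delta/R)},\qquad T_2=\frac{(e_2-R/4)\,T_{\rm dip}}{W(e_2/R-1/4)} . \tag{9}
$$
Up to the exponentially small terms in Eq. (2), these solve $\varphi_1=\varphi_2$ and $\varphi_2=\varphi_3$. In the variable $t=(T/T_{\rm dip})\ln(1/R)$, they tend to $2\Delta$ and $e_2$ as $R\to0$.

*Result 1 (staircase).* Fix $t>0$, and let $R\to0$ and $N\to\infty$ in any manner. Then
$$
\Big(\frac{\mu_\parallel}\mu,\frac{|\mu_\perp|}\mu\Big)\to
\begin{cases}(\cos31^\circ,\ \sin31^\circ),&t<2\Delta,\\(1,\ 0),&2\Delta<t<e_2,\\(0,\ 1),&t>e_2.\end{cases}\tag{10}
$$

To resolve the two steps, let $\beta_i$ and $\tau_i$ be the values of $\beta$ and $\tau$ at $T_i$, and put
$$
\begin{aligned}
\kappa_1&=\Big(\frac\pi2\sqrt{\tau_1}\,e^{-2\beta_1\sigma_{12}}\Big)^{2/5},&\Lambda_1&=\beta_1\Delta+\tfrac12,&z_1&=0,\\
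\kappa_2&=e^{-\beta_2\sigma_{23}},&\Lambda_2&=\beta_2e_2+1,&z_2&=\sqrt{\frac2{\pi\tau_2}}\,e^{\beta_2(2\Delta-\sigma_{\rm d})}.
\end{aligned}\tag{11}
$$
Define $y_1(x)$ and $y_2(x)$ as the unique roots, larger than $\max(0,x)$, of
$$
y_1^{3/2}(y_1-x)=1,\qquad y_2(y_2-x)=1. \tag{12}
$$

*Result 2 (scaling laws).* Fix $i\in\{1,2\}$ and a real $x$, and set
$$
T=T_i\Big(1+\frac{z_i+\kappa_ix}{\Lambda_i}\Big). \tag{13}
$$
Let $R\to0$ with $N\kappa_i/\beta_i\to\infty$. This includes sending $N$ to infinity first. Then
$$
\frac1N\ln Z_N=\varphi_i(T)+z_i+\kappa_i\,[y_i(x)+o(1)], \tag{14}
$$
$$
\rho_{i+1}\to y_i'(x),\qquad\rho_i\to1-y_i'(x),\qquad\frac{S/(Nk_B)-S_i}{\Lambda_i}\to y_i'(x). \tag{15}
$$
Here $S$ is the entropy, and $S_i=d(T\varphi_i)/dT$ is taken at $T_i$.

*Consequences.* The polarization and the entropy follow the same profile, so they single out the same transition temperature. The latent entropy per site is $k_B\Lambda_i$ to leading order. The relative widths are $\kappa_i/\Lambda_i=R^{\gamma_i+o(1)}$, where
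$$
\gamma_1=\frac{2\sigma_{12}-\Delta}{5\Delta}\approx0.270,\qquad\gamma_2=\frac{\zeta(2)}{2\zeta(3)}\approx0.684 . \tag{16}
$$
The term $z_2$ is the weight of a hydrogen-bonded dimer. It decays with the exponent $0.51$, so dimers displace the upper step from $T_2$ by many times its width.

After averaging over any fixed interval of $x$, the specific heat per site is asymptotic to $k_B(\Lambda_i^2/\kappa_i)\,y_i''(x)$. For the upper step, $y_2''=2(x^2+4)^{-3/2}$, which has the exponent 3 of Ref. [8]. For the lower step,
$$
y_1'=\frac{2y_1^{5/2}}{2y_1^{5/2}+3},\qquad
y_1''\simeq\begin{cases}\frac{10}9|x|^{-8/3},&x\to-\infty,\\[2pt]\frac{15}4x^{-7/2},&x\to+\infty.\end{cases}\tag{17}
$$
At $T_1$ the limiting hydrogen-bonded fraction is thus $3/5$. The rest of this section contains the proofs.

### B. The three plateaus

At fixed $t$ we have $\beta\to\infty$ and $\ln\tau=\beta t+o(\beta)$. Therefore $\varphi_\nu/\beta\to\psi_\nu$, where
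$$\psi_1=e_1,\qquad\psi_2=e_2+t/2,\qquad\psi_3=3t/2 .$$
In the three ranges of Eq. (10), the unique largest value $\psi_*$ belongs to state 1, 2, and 3, respectively. Let $N_*$ count the sites in that state.

By Eqs. (2) and (6), the weight of a configuration is at most $\exp\{\beta[N\psi_*-B+No(1)]\}$, where
$$
B=\sum_{\rm clusters}\Big[\theta-\frac t2+n(\psi_*-\psi_1)\Big]+N_2(\psi_*-\psi_2)+N_3(\psi_*-\psi_3).
$$
For $t<2\Delta$, each square bracket is positive because $\theta>\Delta$. For $t>2\Delta$ we have $\psi_*-\psi_1\ge t/2-\Delta>0$, so each bracket is at least $\theta-\Delta+(n-1)(\psi_*-\psi_1)$. In all cases $B\ge B_0(N-N_*)$ for some $B_0(t)>0$.

The uniform configuration has weight at least $e^{\beta N[\psi_*-o(1)]}$. Hence, for any $\epsilon>0$, the probability that $N-N_*\ge\epsilon N$ is at most $3^Ne^{-\beta N[B_0\epsilon-o(1)]}\to0$. This proves Result 1.

### C. Long domains and junctions

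Near $T_i$ the competing states are $i$ and $i+1$. Choose a length $L\ge2$, and call a domain *long* if it is in a competing state and has at least $L$ sites. Pad the chain with state 2, which changes $\ln Z_N$ only by $O(\beta)$. The two infinite domains count as long.

A *junction* is the sequence of domains between two consecutive long domains. It may be empty if their states differ. Its energy is $E$ evaluated with both long domains extended to infinity.

Take a trial value $p>\max_\nu\varphi_\nu$. Give a domain of state $\nu$ and length $n$ the weight $e^{(\varphi_\nu-p)n}$, multiplied by $K_n$ if $\nu=1$. We define two $2\times2$ matrices indexed by the competing states:

- $D$ is diagonal, and $D_\nu$ is the sum of the domain weights over $n\ge L$.
- $G_{\nu\nu'}$ is the sum, over all junctions from $\nu$ to $\nu'$, of $e^{-\beta E}$ times the weights of the domains inside the junction.

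Consider a nonuniform configuration with $k$ finite long domains. Applying Eq. (7) $k$ times shows that $\beta E$ differs from the sum over its $k+1$ junctions by at most $k\eta$, where $\eta=6\beta/L$. Thus, apart from the convergent contribution of the uniform configuration, $\sum_NZ_Ne^{-pN}$ lies between the two series
$$
(1-e^{\varphi_2-p})^{-2}\sum_{k\ge0}\left[(e^{\pm\eta}GD)^kG\right]_{22}. \tag{18}
$$
The prefactor accounts for the sites of the chain that belong to the two infinite domains.

It follows that $f\le p$ if the spectral radius of $e^{\eta}GD$ is below 1. Since $GD$ is irreducible, $f\ge p$ if the spectral radius of $e^{-\eta}GD$ is above 1. We now evaluate these matrices. Below, $A$ denotes constants independent of $\beta$.

### D. The lower transition

Let $\beta\to\infty$, and put $\kappa=(\tfrac\pi2\sqrt\tau\,e^{-2\beta\sigma_{12}})^{2/5}$. Assume only that
$$
\ln\tau=2\Delta\beta+O(1),\quad\varphi_3-\varphi_1=-(e_1-3\Delta)\beta+O(1),\quad\frac{\varphi_2-\varphi_1}\kappa\to x. \tag{19}
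$$
Then $\kappa$ is of order $e^{-\frac25(2\sigma_{12}-\Delta)\beta}$, which is exponentially small because $2\sigma_{12}\ge\theta>\Delta$. Choose $L=\beta^2$ and $p=\varphi_1+\kappa y$, with fixed $y>\max(0,x)$. Both $\eta$ and $\kappa L$ tend to zero, and
$$
D_1=\frac{\pi\sqrt\tau}{2(\kappa y)^{3/2}}[1+o(1)],\qquad D_2=\frac{1+o(1)}{\kappa(y-x)}. \tag{20}
$$
The first formula is the Riemann sum for $\sqrt{\pi\tau}\int_0^\infty\sqrt n\,e^{-\kappa yn}dn$.

Consider the junctions with $q$ clusters and $g$ domains of state 3. They contain at most $q+g+1$ domains of state 2, and there are at most $A^{q+g+1}$ possible sequences of states. Summing the weight of one domain over its length gives at most

- $L$ for state 2,
- $AL^{3/2}e^{\beta\Delta}$ for a cluster,
- $Ae^{-\beta(e_1-3\Delta)}\le Ae^{-\beta(\theta-\Delta)}$ for state 3.

If $q_0$ of the two adjoining long domains are clusters, Eq. (6) gives $E\ge(q+q_0/2)\theta$. So these junctions have total weight at most
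$$
(AL^3)^{q+g+1}\exp\{-\beta[q_0\theta/2+(q+g)(\theta-\Delta)]\}.
$$
Every junction from 2 to 2, and every nonempty junction between 1 and 2, has $q+g\ge1$. Summing over $q$ and $g$ gives
$$
\begin{gathered}
G_{11}\le e^{-\beta\theta+o(\beta)},\qquad G_{22}\le e^{-\beta(\theta-\Delta)+o(\beta)},\\
G_{12}=G_{21}=e^{-\beta\sigma_{12}}+O\big(e^{-\beta(3\theta/2-\Delta)+o(\beta)}\big).
\end{gathered}
$$
The constants satisfy (see the Supplementary Material)
$$
\theta-\Delta>\tfrac35(2\sigma_{12}-\Delta),\qquad\tfrac32\theta-\Delta>\sigma_{12}. \tag{21}
$$
The first inequality makes $G_{11}D_1$ and $G_{22}D_2$ tend to zero. The second gives
$$G_{12}G_{21}D_1D_2\to\frac1{y^{3/2}(y-x)} .$$
The spectral radii of $e^{\pm\eta}GD$ therefore both tend to $[y^{3/2}(y-x)]^{-1/2}$. This limit is below 1 for $y>y_1(x)$ and above 1 for $y<y_1(x)$. By Sec. III C,
$$
f=\varphi_1+\kappa\,[y_1(x)+o(1)]. \tag{22}
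$$

### E. The upper transition

Now put $\kappa=e^{-\beta\sigma_{23}}$ and $z=K_2\,e^{2(\varphi_1-\varphi_2)-\beta\sigma_{\rm d}}$. Let $\beta\to\infty$, and assume
$$
\ln\tau=e_2\beta+O(1),\quad\varphi_1-\varphi_2=-\Big(\frac{e_2}2-\Delta\Big)\beta+O(1),\quad\frac{\varphi_3-\varphi_2-z}\kappa\to x. \tag{23}
$$
Dimers are much more frequent than walls between states 2 and 3, so we need a smaller cutting error. Choose $L=e^{\delta\beta}$ with $\delta=0.4$. Set $p=\varphi_2+P$, where $P=z+\kappa y$ and $y>\max(0,x)$ is fixed.

The weight of a cluster, summed over $n\ge2$, is $O(e^{-\beta(e_2/2-2\Delta)})$. Summed over $n\ge3$, it is $O(e^{-\beta(e_2-3\Delta)})$. Define
$$d=\theta+e_2/2-2\Delta .$$
Then $z=O(e^{-\beta d})$, and the constants satisfy $d>b>\delta$.

Consider the junctions with $q$ clusters and $g$ walls between states 2 and 3. Besides the clusters they contain $q+g-1$ domains, each with summed weight at most $L$. Equation (6) gives $E\ge q\theta+gb$. So their total weight is at most
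$$
A^{q+g}\exp\{-\beta[qd+gb-(q+g-1)\delta]\}. \tag{24}
$$
In two cases Eq. (6) gives more. A cluster that touches state 3 costs an additional $(2c-1)b$. For $q=0$ and $g=2$, the junction is a single domain of some length $n$, and
$$E\ge2b\sum_r\frac{\min(r,n)}{r^3}\ge e_2 .$$

Apart from the empty junction and a single dimer between two domains of state 2, every junction belongs to one of the following classes. Each class has total weight $O(e^{-\beta X})$.

| Junctions | $X$ | Value |
|---|---|---|
| $q+g\ge3$ | $3b-2\delta$ | 1.581 |
| $q+g=2$, $q\ge1$ | $d+b-\delta$ | 1.337 |
| $q=0$, $g=2$ | $e_2-\delta$ | 1.508 |
| $q=1$, $g=0$, cluster touching state 3 | $d+(2c-1)b$ | 1.510 |
| $q=1$, $g=0$, cluster with $n\ge3$ | $\theta+e_2-3\Delta$ | 1.801 |

Every $X$ exceeds $\sigma_{23}\approx1.306$. Consequently,
$$
G_{22}=ze^{-2P}+o(\kappa),\qquad G_{33}=o(\kappa),\qquad G_{23}=G_{32}=\kappa[1+o(1)].
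$$
Since $PL\to0$, we also have
$$
D_2=\frac{1+O(PL)}P,\qquad D_3=\frac{1+o(1)}{\kappa(y-x)}.
$$
The numbers $d+\delta\approx1.343$ and $2d-\delta\approx1.487$ exceed $\sigma_{23}$ as well, so $z\eta$ and $zPL$ are $o(\kappa)$. For both matrices $M=e^{\pm\eta}GD$ we obtain
$$
1-M_{22}=\frac\kappa P[y+o(1)],\qquad M_{33}=o(1),\qquad M_{23}M_{32}=\frac\kappa P\,\frac{1+o(1)}{y-x}.
$$
The diagonal entries are below 1. The spectral radius is then below 1 when $(1-M_{22})(1-M_{33})>M_{23}M_{32}$, and above 1 when the inequality is reversed. In the limit this compares $y(y-x)$ with 1. Hence
$$
f=\varphi_2+z+\kappa\,[y_2(x)+o(1)]. \tag{25}
$$

### F. Observable quantities

*Free energy.* Write Eq. (13) as $T=T_i(1+\omega)$. By Eqs. (2) and (9),
$$
\varphi_{i+1}-\varphi_i=\Lambda_i\omega+O\big(\beta\omega^2+|\omega|/\tau+\tau e^{-\pi^2\tau}\big)=z_i+\kappa_ix+o(\kappa_i).
$$
For $i=2$ we used $z_2^2=o(\kappa_2)$ and $1/\tau=o(\kappa_2)$. The quantities of Secs. III D and III E satisfy $\kappa=\kappa_i[1+o(1)]$ and $z=z_2+o(\kappa_2)$. Thus the assumptions (19) hold for $i=1$, and the assumptions (23) hold for $i=2$. Equations (22) and (25), together with Eq. (8), give Eq. (14).

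*Fractions.* The assumptions remain valid, with a shifted $x$, if each $\varphi_\nu$ is increased by $\kappa_ih_\nu$ with fixed $h_\nu$. The function $[N^{-1}\ln Z_N-\varphi_i(T)-z_i]/\kappa_i$ is convex in the $h_\nu$ and converges to
$$
h_i+y_i(x+h_{i+1}-h_i). \tag{26}
$$
When convex functions converge pointwise to a differentiable function, their derivatives converge too. The derivative with respect to $h_\nu$ is $\rho_\nu$, which proves the first two limits in Eq. (15). An axial electric field shifts each $\varphi_\nu$ in proportion to the axial moment of state $\nu$, so Eq. (26) also gives the nonlinear dielectric response within each step.

*Entropy.* The function $T\ln Z_N$ is convex in $T$, hence in $x$, and its temperature derivative is $S/k_B$. The function $T\varphi_i(T)$ differs from its tangent at $T_i$ by $O(T_i\omega^2)=o(T_i\kappa_i)$. Subtract this tangent and the constant $T_iz_i$ from $TN^{-1}\ln Z_N$, and divide by $T_i\kappa_i$. The result is convex in $x$ and tends to $y_i(x)$ by Eq. (14). Differentiation gives the last limit in Eq. (15) and completes the proof of Result 2.

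*Cluster length.* In Sec. III D, multiply every cluster weight by a fixed factor $e^h$. All estimates persist, and the limiting equation becomes $y^{3/2}(y-x)=e^h$. By convexity in $h$, the mean number of clusters per site is asymptotic to $\kappa_1\partial_hy$. Since $1-\partial_xy=3\,\partial_hy/(2y)$,
$$
\frac{\langle N_1\rangle}{\langle\text{number of clusters}\rangle}=\frac{3+o(1)}{2\kappa_1y_1(x)} . \tag{27}
$$
The hydrogen-bonded clusters at the lower transition therefore become arbitrarily long as $R\to0$.

### G. Dipole reversal

In Ref. [2] all axial moments point the same way. To remove this assumption, let each cluster and each site in state 2 carry a sign that multiplies its axial moments. A domain now has a fixed state and sign. Call a bond between opposite moments a *flip*.

Opposite signs raise $\tilde u_{ij}$ by $4|m_im_j|/a_{ij}^3$. Equations (7) and (8) therefore hold with larger constants, and the right side of Eq. (6) gains $4cb>2.72$ per flip.

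The argument of Sec. III B applies with $5^N$ in place of $3^N$, and it also shows that the density of flips tends to zero. For every fixed $r$, the site-averaged correlator $\langle\mu_{\parallel,j}\mu_{\parallel,j+r}\rangle/\mu^2$ thus tends to $c^2$, $1$, and $0$ on the three plateaus.

By symmetry, summing over the sign of the next long domain again produces $2\times2$ matrices. Each flip adds at most one domain to a junction, so it multiplies the junction bounds by at most $ALe^{-4cb\beta}$. All junctions with flips together weigh $O(e^{-2.3\beta})$ and are negligible at both transitions.

Without flips, a new sign is chosen only after a domain of state 3. In the error terms this changes only the constant $A$. Among the leading terms it doubles $G_{32}$ and changes nothing else. Hence Eqs. (13)–(15) hold for the symmetric model with $\kappa_2$ replaced by $\sqrt2\,\kappa_2$.

## IV. CONCLUSIONS

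We have solved both quasiphase transitions of the lattice model of Ref. [2] for long chains in the limit $R\to0$, keeping the full dipolar interaction. The intermediate quasiphase becomes completely aligned, and the crossovers that bound it become jumps in polarization and entropy. Equations (9)–(15) give their positions, widths, and profiles without adjustable constants.

The two transitions differ in kind. At the upper one, dimers shift the center, but the profile has the two-level form of short-range pseudotransitions. At the lower one, a long cluster carries the rotational weight $\sqrt n$. This produces an asymmetric profile with exponents $8/3$ and $7/2$.

These results are asymptotic, and we do not claim a singularity at any $R>0$. The specific heat is obtained only after averaging over an arbitrarily small fixed fraction of the width. For the values $R=0.1$ and $T_{\rm dip}=200$ K of Ref. [2], Eq. (13) places the centers near 27 and 188 K. There $\kappa_1\approx0.65$ and $\kappa_2\approx0.22$ are not small, so these temperatures are indicative only. Such large widths are consistent with the broad crossovers reported in that work.

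## SUPPLEMENTARY MATERIAL

### A. Constants used in the proofs

The inputs are
$$c=0.857167,\quad s^2=0.265264,\quad b=0.793832,\quad\lambda^{-3}=0.888996,$$
together with $\zeta(2)=1.644934$ and $\zeta(3)=1.202057$. They give
$$
\begin{gathered}
e_1=2.00554,\qquad e_2=1.90846,\qquad\Delta=0.09707,\qquad\sigma_{23}=1.30580,\\
\theta=0.20956+0.00906-0.03527=0.18335,\qquad d=0.94344 .
\end{gathered}
$$
In the double sum of Eq. (5), the $r$ distances with $i+j+1=r$ have mean $\lambda r$. By convexity the sum is at least $2c\,\zeta(2)/\lambda^3$, so
$$
\sigma_{12}\le\Big(c^2+\frac{s^2}4+b-\frac{2c}{\lambda^3}\Big)\zeta(2)<0.1166 .
$$
Therefore
$$\theta-\Delta>0.086>0.082>\tfrac35(2\sigma_{12}-\Delta),\qquad\tfrac32\theta-\Delta>0.177>\sigma_{12},$$
which is Eq. (21).

All the numerical inequalities used in the proofs are strict. The results therefore also hold in an open neighborhood of the published tilt angle and extensions.

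### B. Values quoted for illustration

The proofs do not use the following two values. Expanding the double sum of Eq. (5) to second order in $(\ell-1)/(\ell+1)=1/26$ gives
$$\frac{2c}{\lambda^3}\Big\{\zeta(2)+\frac{2[\zeta(2)-\zeta(4)]}{26^2}\Big\},$$
and hence $\sigma_{12}\approx0.1140$. For the dimer, Eq. (3) gives
$$
\begin{aligned}
\sigma_{\rm d}={}&2e_1-2c^2-s^2+2b\,\zeta(2)-\sum_{r\ge1}\frac{2r}{(2+\ell r)^3}\\
&-4c\sum_{j\ge0}\Big[\frac1{(\lambda+\ell j)^3}+\frac1{(\lambda+1+\ell j)^3}\Big]\approx0.2207 .
\end{aligned}
$$

## References

[1] X. Ma, S. Cambré, W. Wenseleers, S. K. Doorn, and H. Htoon, Phys. Rev. Lett. **118**, 027402 (2017).

[2] M. Druchok, V. Krasnov, T. Krokhmalskii, T. Cardoso e Bufalo, S. M. de Souza, O. Rojas, and O. Derzhko, J. Chem. Phys. **158**, 104304 (2023); arXiv:2302.09362.

[3] M. Druchok, V. Krasnov, T. Krokhmalskii, and O. Derzhko, arXiv:2307.06186.

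[4] L. Zhao, J. Ni, Z. Zhu, Y. Tu, and C. Wang, arXiv:2406.17621.

[5] J. Köfinger, G. Hummer, and C. Dellago, J. Chem. Phys. **130**, 154110 (2009).

[6] T. Serwatka, R. G. Melko, A. Burkov, and P.-N. Roy, Phys. Rev. Lett. **130**, 026201 (2023).

[7] S. M. de Souza and O. Rojas, Solid State Commun. **269**, 131 (2018).

[8] O. Rojas, J. Strečka, M. L. Lyra, and S. M. de Souza, Phys. Rev. E **99**, 042117 (2019).

[9] W. Yin, Phys. Rev. Research **6**, 013331 (2024).

[10] O. Rojas, arXiv:2511.18109.

[11] *Thermodynamic constraints and pseudotransition behavior in a one-dimensional water-like system*, arXiv:2509.14362.

[12] S. Lifson, J. Chem. Phys. **40**, 3705 (1964); D. Poland and H. A. Scheraga, J. Chem. Phys. **45**, 1456 (1966); M. E. Fisher, J. Stat. Phys. **34**, 667 (1984).

[13] V. Privman and M. E. Fisher, J. Stat. Phys. **33**, 385 (1983); C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **145**, 235 (1992).

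[14] J. Fröhlich and T. Spencer, Commun. Math. Phys. **84**, 87 (1982).
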